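\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{Constrained Optimal Stopping with General Costs of Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hobson and Zeng (Constrained optimal stopping, liquidity and effort, Stochastic Processes and their Applications, 150, 819--843, 2022) study an agent who may stop only at the events of a Poisson process, and who pays $C(\lambda)$ per unit time to run that process at rate $\lambda$. They show that if $C$ is superlinear, and if the Hamilton--Jacobi--Bellman equation has an increasing, convex solution of linear growth, then that solution is the value function. In this article we characterise the value for every cost function, for measurable payoffs and in an arbitrary filtration, as the unique solution of a reflected form of the equation. We then find exactly which costs make the reflection vanish, and exactly which guarantee an optimal strategy. For exponential Brownian motion and increasing, convex $C$, the necessary and sufficient condition is $\int^\infty (C'(\infty)-C'(\lambda))^2d\lambda=\infty$ for the class of increasing payoffs, and $\int^\infty (C'(\infty)-C'(\lambda))d\lambda=\infty$ for the class of convex payoffs. For general payoff processes there is a sharp integral test in terms of the modulus of continuity.
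\end{abstract}

\section{Introduction}

The holder of an illiquid asset cannot sell until a buyer appears. Dupuis and Wang~\cite{DW} modelled this by confining the stopping time in an optimal stopping problem to the events of a Poisson process of fixed rate. Hobson and Zeng~\cite{HZ} let the agent pay for liquidity. Their agent selects a rate process $\Lambda$, and one of the resulting offer times $\tau$, so as to maximise
\[
\E^x\left[e^{-\beta\tau}g(X_\tau)-\int_0^\tau e^{-\beta s}C(\Lambda_s)ds\right].
\]
Here $X$ is an exponential Brownian motion with generator $\sL$, and $g$ is non-negative, increasing and of linear growth. The associated Hamilton--Jacobi--Bellman equation is
\begin{equation}\label{eq:HJB}
\sL G-\beta G+F(g-G)=0,\qquad F(z)=\sup_{\lambda\geq0}\{\lambda z_+-C(\lambda)\}.
\end{equation}

The main result of \cite{HZ} (Theorems 1 and 2 there) is a verification theorem. Suppose $C$ is increasing and lower semi-continuous, and $C(\lambda)/\lambda\to\infty$. If \eqref{eq:HJB} has an increasing, convex solution of linear growth, then this solution is the value function. A separate theorem treats the call payoff with a concave cost, for which the agent would like to search infinitely fast. The existence of a solution is assumed rather than proved, and costs which are neither superlinear nor concave are not covered.

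When the rate is exogenous much more is known. Lempa~\cite{Lempa} treats linear diffusions, Hobson~\cite{Hobson} studies the shape of the value function for state-dependent rates, and Liang~\cite{Liang} connects the problem with penalised backward equations. Lange and Ralph~\cite{LR}, building on \cite{LRS}, prove existence and uniqueness for Hunt processes and measurable payoffs, and identify the high-rate limit. Closely related too is work on singular equations. In a Brownian filtration, Drapeau et al.~\cite{DKRT} represent the minimal supersolution of a convex backward equation as the value of a control problem. Chee, Frikha and Li~\cite{CFL} prove existence and uniqueness for a reflected equation with a c\`adl\`ag barrier and a logarithmically singular driver. Dupaigne, Ponce and Porretta~\cite{DPP} show that an elliptic equation with measure data may have no solution if the nonlinearity has a vertical asymptote, and give sufficient conditions for solvability which pair a power rate of blow-up with a Hausdorff measure.

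In this article we first remove the hypotheses of the verification theorem. For every cost function, and for measurable payoff processes in any filtration, the value is the unique solution of a reflected version of \eqref{eq:HJB} (Theorems~\ref{thm:general} and~\ref{thm:ebm}). The construction uses the monotone limit method of Peng~\cite{Peng}, and as in Peng and Xu~\cite{PX} the barrier is imposed only almost everywhere. In particular, for superlinear costs \eqref{eq:HJB} always has exactly one solution of linear growth.

Our main results, Theorems~\ref{thm:test} and~\ref{thm:table}, say exactly when the reflection is absent and when an optimal strategy exists. Let $\Delta(\lambda)$ be the amount by which the convexified marginal cost at rate $\lambda$ falls short of its limit at infinity. In the model of \cite{HZ}, the value function solves \eqref{eq:HJB} for every increasing payoff if and only if
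\[
\int_0^\infty\Delta(\lambda)^2d\lambda=\infty .
\]
The same condition is necessary and sufficient for optimal strategies to exist, and it is strictly weaker than superlinearity. We find the corresponding conditions for convex, H\"older and continuous payoffs. For general payoff processes with modulus of continuity $\omega$ in time, the reflection is always absent if and only if $\int_0^\infty\omega^{-1}(a\Delta(\lambda))d\lambda=\infty$ for all $a>0$. To our knowledge these tests are new.

\section{The set-up}

Fix $\beta>0$. Market information is described by a filtration $\G=(\sG_t)_{t\geq0}$ which satisfies the usual conditions and has $\sG_0$ trivial. Let $\sD$ be the space of $\G$-progressive processes $U$ such that $|U|\leq S$ for some c\`adl\`ag $S$ for which $e^{-\beta t}S_t$ is a supermartingale of class (D) with mean tending to zero. Such processes have locally bounded paths, and we set $e^{-\beta\tau}U_\tau=0$ on $\{\tau=\infty\}$. The payoff is a process $P\in\sD$, of either sign. For processes, `a.e.' refers to $dt\times d\Prob$. Increasing and decreasing are meant in the weak sense.

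The cost is any Borel function $C:[0,\infty)\to[0,\infty]$ for which $I=\{C<\infty\}$ is non-empty. Constraints on the rate are imposed by setting $C=\infty$.

Let $\Pi$ be a Poisson random measure of unit intensity on $(0,\infty)^2$, independent of $\sG_\infty$, and let $\F$ be the usual augmentation of the filtration generated by $\G$ and $\Pi$. Then $\G$-martingales are $\F$-martingales. Given an $\F$-predictable, $I$-valued process $\Lambda$, the set $T_\Lambda$ of offer times consists of those $t$ for which $\Pi$ has an atom $(t,u)$ with $u\leq\Lambda_t$.

\begin{defn}
The pair $(\tau,\Lambda)$ is a strategy if $\tau$ is an $\F$-stopping time with values in $T_\Lambda\cup\{\infty\}$, if $\int_0^{t\wedge\tau}\Lambda_sds<\infty$ for all $t$, and if $\E[\int_0^\tau e^{-\beta s}C(\Lambda_s)ds]<\infty$.
\end{defn}

Note that $\tau>0$. The value of the problem is $H=\sup J(\tau,\Lambda)$, where
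\[
J(\tau,\Lambda)=\E\left[e^{-\beta\tau}P_\tau-\int_0^\tau e^{-\beta s}C(\Lambda_s)ds\right].
\]
A $\G$-progressive process $U\geq0$ agrees a.e.\ with a $\G$-predictable one, and by independence the two agree at the times of all atoms of $\Pi$. Hence the compensation formula gives
\begin{equation}\label{eq:comp}
\E\Big[\sum_{t\in T_\Lambda,\,t\leq\tau}U_t\Big]=\E\left[\int_0^\tau\Lambda_sU_sds\right].
\end{equation}

\subsection{Some results for the cost function}

Let $F$ be as in \eqref{eq:HJB}, so that $F(z)=-\tilde C(z_+)$ in the notation of \cite{HZ}. Set
\[
\delta=\inf C,\qquad \epsilon=\liminf_{\lambda\uparrow\infty}\frac{C(\lambda)}{\lambda}\in[0,\infty],\qquad C^\dagger(\lambda)=\sup_{z\geq0}\{\lambda z-F(z)\}.
\]
The function $F$ is increasing and convex. It equals $-\delta$ on $(-\infty,0]$, is finite below $\epsilon$, and is infinite above $\epsilon$. The function $C^\dagger$ is the supremum of the increasing affine minorants of $C$. If $\epsilon<\infty$ it is Lipschitz, $C^\dagger(0)=\delta$, and its right derivative increases to $\epsilon$. In that case we define
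\[
\Delta(\lambda)=\epsilon-(C^\dagger)'(\lambda),\qquad f(v)=F(\epsilon-v)+\delta\quad(v\geq0).
\]
Thus $\Delta$ takes values in $[0,\epsilon]$ and decreases to zero.

\begin{lem}\label{lem:cost}
(i) If $\epsilon<\infty$ then for $v\geq0$
\begin{equation}\label{eq:layer}
f(v)=\int_0^\infty(\Delta(\lambda)-v)_+d\lambda .
\end{equation}
(ii) Suppose $C$ is lower semi-continuous. Let $\Theta(z)$ be the smallest maximiser in the definition of $F(z)$, with $\Theta(z)=\infty$ if there is none. Then $\Theta$ is increasing, and if $\epsilon>0$ it is finite on $(-\infty,\epsilon)$.
\end{lem}

\begin{proof}
(i) For $z\geq0$ we have $\lambda z-F(z)\leq C^\dagger(\lambda)\leq C(\lambda)$, and so
\[
F(z)=\sup_{\lambda\geq0}\{\lambda z-C^\dagger(\lambda)\}=-\delta+\int_0^\infty(z-(C^\dagger)'(\lambda))_+d\lambda .
\]
The outer expressions also agree for $z<0$. Take $z=\epsilon-v$.

(ii) If $0\leq z<\epsilon$ then $\lambda z-C(\lambda)$ is upper semi-continuous and tends to $-\infty$, so there is a smallest maximiser. There is none for $z>\epsilon$, and $\Theta$ is constant on $(-\infty,0]$. Finally, maximisers $\lambda,\lambda'$ for $z,z'\geq0$ satisfy $(\lambda-\lambda')(z-z')\geq0$.
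\end{proof}

\subsection{Some classical results for exponential Brownian motion}\label{ssec:classical}

By the \emph{exponential Brownian model} we mean the case where $dX_t=X_t(\mu dt+\sigma dW_t)$ with $\sigma>0$ and $\mu<\beta$, the filtration $\G$ is generated by $W$, and $P=g(X)$ for a Borel function $g$ on $(0,\infty)$ of linear growth. Here linear growth means $|g(x)|\leq\kappa(1+x)$, and we may take $S=\kappa(1+X)$. We write $H(x)$ for the value when $X_0=x$, and $\sL h=\frac12\sigma^2x^2h''+\mu xh'$. A solution of \eqref{eq:HJB} is a $C^1$ function with locally absolutely continuous derivative which satisfies the equation almost everywhere.

We use the following facts, for which see \cite{BS}, \cite{DK} and \cite[Chapter VI]{RY}. Let $\phi<0<1<\theta$ be the exponents for which $x^\phi$ and $x^\theta$ solve $\sL h=\beta h$.
\begin{itemize}
\item The expected discount factor at the hitting time of $y$ is $u_1(x/y)$, where $u_1(x)=x^\theta\wedge x^\phi$.
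\item We have $\sL h\leq\beta h$ if and only if $x^{-\phi}h(x)$ is a concave function of $x^{\theta-\phi}$.
\item The measure $\int_0^\infty e^{-\beta t}\Prob^x(X_t\in dy)dt$ has a locally bounded density.
\item If $k$ is Borel and of linear growth and $r\geq\beta$, then $h(x)=\E^x[\int_0^\infty e^{-rt}k(X_t)dt]$ solves $\sL h-rh+k=0$ in the above sense.
\item The semimartingale local time $\ell^y_t$ of $X$ is jointly continuous, and $\ell^{X_0}_t>0$ for $t>0$.
\end{itemize}

\section{Heuristics}

This section is motivation only. Suppose $\epsilon<\infty$. By searching very fast the agent can sell almost at once, at an expected cost close to $\epsilon$. The value should therefore stay above $P-\epsilon$, and a reflection term may be needed to keep it there.

An agent who searches instead at a large finite rate $\lambda$ saves about $\epsilon-C(\lambda)/\lambda$. The price is a delay of order $1/\lambda$, during which a payoff with modulus of continuity $\omega$ may lose an amount of order $\omega(1/\lambda)$. If the saving dominates, the value never meets the barrier. The reflection can vanish under a weaker condition, however. A given amount of reflection forces the value to spend time close to the barrier at every scale. Since $F$ is large there, the contributions of the different scales may sum to infinity even though each is small.

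\subsection{First example: convex costs of linear growth}

For $p>0$ let $C_p(\lambda)=\int_0^\lambda\{1-(1+u)^{-p}\}du$. These costs are increasing and convex, with $\epsilon=1$ and $\Delta(\lambda)=(1+\lambda)^{-p}$. None is covered by \cite{HZ}. Theorem~\ref{thm:table} will show that in the exponential Brownian model there are three regimes.

If $p\leq\frac12$, then for every increasing payoff \eqref{eq:HJB} holds and an optimal strategy exists, just as for a quadratic cost. The borderline case is $C_{1/2}(\lambda)=(\sqrt{1+\lambda}-1)^2$, for which $F(z)=z^2/(1-z)$ on $[0,1)$. If $\frac12<p\leq1$, these conclusions hold for the call $(x-K)_+$, but fail for the capped payoff $x\wedge N$ when $N$ is large. If $p>1$ they fail for the call as well.

\section{Verification}

In this section the cost function is arbitrary. Given a process $Y$ we write $Z=P-Y$. The letter $M$ denotes a martingale which may change from line to line.

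\begin{defn}
A c\`adl\`ag process $Y\in\sD$ is a supersolution if $\E[\int_0^\infty e^{-\beta s}F(Z_s)ds]<\infty$ and $e^{-\beta t}Y_t+\int_0^te^{-\beta s}F(Z_s)ds$ is a supermartingale.
\end{defn}

For a supersolution $Z\leq\epsilon$ a.e. The Doob--Meyer decomposition gives a unique predictable, increasing, c\`adl\`ag process $A$ with $A_0=0$ such that
\begin{equation}\label{eq:DM}
e^{-\beta t}Y_t+\int_0^te^{-\beta s}F(Z_s)ds+\int_{(0,t]}e^{-\beta s}dA_s
\end{equation}
is a uniformly integrable martingale. Thus $dY=(\beta Y-F(Z))dt-dA+dM$.

\begin{defn}
A supersolution is a solution if, almost surely, for all $s<t$,
\begin{equation}\label{eq:flat}
\esssup_{s<u<t}Z_u<\epsilon\quad\Longrightarrow\quad A_t=A_s .
\end{equation}
It is unreflected if $A\equiv0$.
\end{defn}

If $\epsilon=\infty$ then every solution is unreflected, since $Z$ has locally bounded paths.

The first lemma is a quantitative form of the supermartingale argument of \cite{DW,HZ}.

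\begin{lem}\label{lem:gap}
For any supersolution $Y$ and any strategy $(\tau,\Lambda)$,
\begin{align*}
Y_0-J(\tau,\Lambda)=\E\Big[&\int_0^\tau e^{-\beta s}\{F(Z_s)-\Lambda_s(Z_s)_++C(\Lambda_s)\}ds+\int_{(0,\tau]}e^{-\beta s}dA_s\\
&+\sum_{t\in T_\Lambda,\,t<\tau}e^{-\beta t}(Z_t)_++e^{-\beta\tau}(Z_\tau)_-\Big].
\end{align*}
All four terms are non-negative, so that $H\leq Y_0$.
\end{lem}

\begin{proof}
Optional stopping in \eqref{eq:DM} gives
\[
Y_0-J=\E\Big[\int_0^\tau e^{-\beta s}\{F(Z_s)+C(\Lambda_s)\}ds+\int_{(0,\tau]}e^{-\beta s}dA_s-e^{-\beta\tau}Z_\tau\Big].
\]
Apply \eqref{eq:comp} with $U_t=e^{-\beta t}(Z_t)_+$. Both sides are finite because $\Lambda Z_+\leq F(Z)+C(\Lambda)$. Adding the left side and subtracting the right side gives the result.
\end{proof}

\begin{cor}\label{cor:feedback}
Suppose $C$ is lower semi-continuous, $Y$ is an unreflected solution, and $\Theta(Z)$ has locally integrable paths. Let $\Lambda^*$ be a predictable $I$-valued process equal to $\Theta(Z)$ a.e., and let $\tau^*$ be the first $t\in T_{\Lambda^*}$ with $Z_t>0$. Then $(\tau^*,\Lambda^*)$ is optimal and $H=Y_0$.
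\end{cor}

\begin{proof}
We have $C(\Lambda^*)=\Lambda^*Z_+-F(Z)\leq\Lambda^*Z_++\delta$ a.e. By \eqref{eq:comp} the expected cost is at most $\E[e^{-\beta\tau^*}(Z_{\tau^*})_+]+\delta/\beta$, which is finite. So $(\tau^*,\Lambda^*)$ is a strategy, and all four terms in Lemma~\ref{lem:gap} vanish.
\end{proof}

\begin{lem}\label{lem:comparison}
If $Y$ is a solution and $\bar Y$ is a supersolution then $Y\leq\bar Y$.
\end{lem}

\begin{proof}
Fix $s\geq0$ and $\eta>0$, and let $\rho=\inf\{t\geq s:Y_t-\bar Y_t\leq\eta\}$. Almost everywhere on $[s,\rho)$ we have $Z\leq\bar Z-\eta\leq\epsilon-\eta$. Hence $F(Z)\leq F(\bar Z)$ there, and by \eqref{eq:flat} $dA$ does not charge $(s,\rho]$. From \eqref{eq:DM},
\[
Y_s-\bar Y_s\leq\E[e^{-\beta(\rho-s)}(Y_\rho-\bar Y_\rho)\,|\,\sG_s]\leq\eta.\qedhere
\]
\end{proof}

For $\lambda>0$ and $U\in\sD$, let $R_\lambda U$ be the c\`adl\`ag version of $\E[\int_t^\infty e^{-(\beta+\lambda)(s-t)}U_sds\,|\,\sG_t]$. Since $\lambda R_\lambda S\leq S$ we have $R_\lambda U\in\sD$. Moreover
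\begin{equation}\label{eq:res}
d(R_\lambda U)=\{(\beta+\lambda)R_\lambda U-U\}dt+dM .
\end{equation}
From now on $S$ is a bound for $|P|$ as in the definition of $\sD$. The next proof adapts the monotone iteration of \cite{LRS,LR}.

\begin{lem}\label{lem:finite}
If $I$ is finite then there is an unreflected solution $Y$ with $-\delta/\beta\leq Y\leq S$, and $H=Y_0$.
\end{lem}

\begin{proof}
Take $\kappa>\max I$ and set $\Gamma U=R_\kappa[F(P-U)+\kappa U]$. Since $F$ is Lipschitz with constant less than $\kappa$, the map $\Gamma$ preserves order. Also $\Gamma(-\delta/\beta)\geq-\delta/\beta$ and $\Gamma S=R_\kappa[\kappa S-\delta]\leq S$. Hence the iterates $\Gamma^k(-\delta/\beta)$ increase to a limit $U\leq S$.

Let $Y=\Gamma U$. By dominated convergence $Y_t=U_t$ almost surely for each $t$, so $Y=\Gamma Y$. By \eqref{eq:res}, $e^{-\beta t}Y_t+\int_0^te^{-\beta s}F(Z_s)ds$ is a martingale. Since $F\geq-\delta$, letting $t\uparrow\infty$ gives $\E[\int_0^\infty e^{-\beta s}F(Z_s)ds]=Y_0<\infty$. Thus $Y$ is an unreflected solution. Corollary~\ref{cor:feedback} applies because $\Theta$ is bounded.
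\end{proof}

\begin{thm}\label{thm:general}
For every cost function $C$ and every payoff $P\in\sD$ there is exactly one solution $Y$. It is the smallest supersolution, and $H=Y_0$.
\end{thm}

\begin{proof}
Uniqueness and minimality follow from Lemma~\ref{lem:comparison}.

Choose $\lambda_k\in I$ such that the points $(\lambda_k,C(\lambda_k))$ are dense in the graph of $C$ over $I$. Then $F_n(z)=\max_{k\leq n}\{\lambda_kz_+-C(\lambda_k)\}$ increases to $F(z)$ for every $z$. Let $Y^n$ be given by Lemma~\ref{lem:finite} when only the rates $\lambda_1,\dots,\lambda_n$ are allowed. Since $Y^{n+1}$ is a supersolution for $F_n$, the sequence $Y^n$ increases to a limit $Y\leq S$.

The processes $e^{-\beta t}(Y^n_t+C(\lambda_1)/\beta)$ are non-negative c\`adl\`ag supermartingales, and an increasing limit of such processes is c\`adl\`ag \cite[Theorem VI.18]{DM}. For $s<t\leq\infty$, since $P-Y^n\geq Z$,
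\[
e^{-\beta s}Y^n_s\geq\E\left[e^{-\beta t}Y^n_t+\int_s^te^{-\beta u}F_n(Z_u)du\,\Big|\,\sG_s\right].
\]
By monotone convergence $Y$ is a supersolution. Further $Y^n_0\leq H\leq Y_0$, so $H=Y_0$.

It remains to prove \eqref{eq:flat}. Fix rationals $s<t$, $z$ and $\eta>0$ with $z+\eta<\epsilon$, and let $L$ be a Lipschitz constant for $F$ on $(-\infty,z+\eta]$. Put $D=Y-Y^n\geq0$ and
\[
\gamma=t\wedge\inf\Big\{u\geq s:\int_s^u1_{\{Z_r>z\}}dr>0\Big\},\qquad\rho=\gamma\wedge\inf\{u\geq s:D_u>\eta\}.
\]
We have $dD=\{\beta D+F_n(Z+D)-F(Z)\}du-dA+dM$, and $F_n(Z+D)-F(Z)\leq LD$ a.e.\ on $(s,\rho)$. Therefore
\[
e^{-(\beta+L)u}D_u+\int_{(s,u]}e^{-(\beta+L)r}dA_r,\qquad u\geq s,
\]
stopped at $\rho$, is a non-negative local supermartingale, and hence a supermartingale. Since $D_\rho\geq\eta$ on $\{\rho<\gamma\}$,
\[
e^{(\beta+L)t}\,\E[Y_s-Y^n_s]\geq\E[D_\rho+A_\rho-A_s]\geq\E[\eta\wedge(A_\gamma-A_s)].
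\]
The right side does not depend on $n$ and the left side tends to zero. So $A_t=A_s$ on the event that $Z\leq z$ a.e.\ on $(s,t)$.

Taking $t$ arbitrarily large, we have in fact shown that $A$ is constant on every interval $[s,u]$, with $s$ rational and $u$ real, on which $Z\leq z$ a.e. The right continuity of $A$ extends this to real $s$.
\end{proof}

Now consider the exponential Brownian model. Let
\[
g^*(x)=\lim_{r\downarrow0}\ \esssup_{|y-x|<r}g(y).
\]
This function is upper semi-continuous, $g\leq g^*$ almost everywhere, and $g^*=g$ if $g$ is continuous.

\begin{thm}\label{thm:ebm}
In the exponential Brownian model, for every cost function, $H$ is the unique function $G$ of linear growth with the following properties: $G$ is locally a difference of convex functions, $F(g-G)$ is locally integrable, and
\begin{equation}\label{eq:VI}
\sL G-\beta G+F(g-G)=-\nu
\end{equation}
in the sense of distributions, where $\nu$ is a non-negative measure carried by $\sK=\{g^*-G=\epsilon\}$. The solution in Theorem~\ref{thm:general} is $Y=H(X)$, with
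\begin{equation}\label{eq:A}
A_t=\int\frac{\ell^y_t}{\sigma^2y^2}\,\nu(dy).
\end{equation}
\end{thm}

\begin{proof}
Suppose $G$ has these properties. Let $Y=G(X)$ and define $A$ by \eqref{eq:A}. By the It\^o--Tanaka and occupation formulae, \eqref{eq:DM} is a local martingale. Since $e^{-\beta t}Y_t$ is of class (D) and $F\geq-\delta$, localisation and monotone convergence show that both integrals in \eqref{eq:DM} have integrable total variation. So $Y$ is a supersolution. Up to this point we have not used the fact that $\nu$ is carried by $\sK$.

If $A_t>A_s$ then $\ell^y_t>\ell^y_s$ for some $y\in\sK$, and hence for all points in a neighbourhood of $y$. For every $\eta>0$ the set $\{g-G>\epsilon-\eta\}$ has positive measure in that neighbourhood, so $X$ spends positive time in this set during $(s,t)$. This proves \eqref{eq:flat}, and Theorem~\ref{thm:general} gives $G=H$.

Conversely, we show that $H$ has the stated properties. By the Markov property the iterates in Lemma~\ref{lem:finite} are functions of $X_t$ which do not depend on $X_0$. Thus $Y^n=h_n(X)$, where $h_n\uparrow H$ and, by Section~\ref{ssec:classical},
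\[
\beta h_n-\sL h_n=F_n(g-h_n)\geq-C(\lambda_1).
\]
In particular $H$ is of linear growth. The function $x^{-\phi}(h_n+C(\lambda_1)/\beta)$ is concave in $x^{\theta-\phi}$, and this passes to the limit. So $H$ is locally a difference of convex functions, and by Dini's theorem $h_n\to H$ locally uniformly. Therefore $F_n(g-h_n)\to\beta H-\sL H$ as distributions. Also
\begin{equation}\label{eq:sandwich}
F_n(g-H)\leq F_n(g-h_n)\leq F(g-h_n).
\end{equation}
By the first inequality and monotone convergence, $F(g-H)$ is locally integrable and \eqref{eq:VI} holds with $\nu\geq0$. It follows that $g-H\leq\epsilon$ almost everywhere, so $g^*-H\leq\epsilon$ everywhere.

If $g^*(y)-H(y)<\epsilon$, there is $z<\epsilon$ such that $g-h_n\leq z$ almost everywhere near $y$ for all large $n$. Both outer terms in \eqref{eq:sandwich} then converge boundedly to $F(g-H)$ near $y$, and $\nu$ vanishes there.
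\end{proof}

From now on $\nu$ and $\sK$ refer to $G=H$. By \eqref{eq:A}, $\nu=0$ if and only if the solution is unreflected for every initial price.

\begin{cor}\label{cor:ebm}
Consider the exponential Brownian model.

(i) Equation \eqref{eq:HJB} has a solution of linear growth if and only if $\nu=0$. The solution is then unique and equal to $H$. This is always the case when $\epsilon=\infty$.

(ii) Let $C$ be lower semi-continuous. There is an optimal strategy for every initial price if and only if $\nu=0$ and $\Theta(g-H)$ is locally integrable. This is the case when $\epsilon>0$ and $\sK$ is empty.
\end{cor}

\begin{proof}
Part (i) is immediate from Theorem~\ref{thm:ebm}. In (ii), sufficiency follows from Corollary~\ref{cor:feedback} and the occupation formula.

Suppose $(\tau,\Lambda)$ is optimal for $X_0=x$. By Lemma~\ref{lem:gap}, $A_{\tau\wedge1}=0$ and $\Lambda\geq\Theta(Z)$ a.e.\ before $\tau$, so that $\int_0^{\tau\wedge1}\Theta(Z_s)ds<\infty$. Since $\tau>0$, the function $y\mapsto\ell^y_{\tau\wedge1}$ is almost surely bounded away from zero near $x$. Hence near $x$ the measure $\nu$ vanishes and $\Theta(g-H)$ is integrable.

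Finally, if $\sK$ is empty then $\nu=0$, and on each compact set the upper semi-continuous function $g^*-H$ has maximum less than $\epsilon$. Now use Lemma~\ref{lem:cost}(ii).
\end{proof}

\section{Cost functions of linear growth}

In this section $\epsilon<\infty$, and we ask when the reflection is present. Let $Y$ be the solution and let $V=\epsilon-Z$ be its height above the barrier. Then $V\geq0$ and $F(Z)+\delta=f(V)$ a.e.

\subsection{General payoff processes}

A \emph{modulus} is a concave, increasing bijection $\omega$ of $[0,\infty)$, normalised so that $\omega(1)=1$. Note that $\omega(u)\geq u$ for $u\leq1$.

\begin{defn}
$\sD_\omega$ is the set of $P\in\sD$ for which there is an adapted c\`adl\`ag process $B$ such that for each $t\geq0$ and $0<u\leq1$, almost surely,
\begin{equation}\label{eq:modulus}
P_t-e^{-\beta u}\E[P_{t+u}\,|\,\sG_t]\leq B_t\,\omega(u).
\end{equation}
\end{defn}

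This is a one-sided bound on the expected loss from delay, and it does not require $P$ to have continuous paths. Since $V$ need not be a semimartingale, we work with the smoothed version
\[
Q^\lambda=Y-\lambda R_\lambda P+\frac{\lambda\epsilon+\delta}{\beta+\lambda}.
\]
By \eqref{eq:DM} and \eqref{eq:res},
\begin{equation}\label{eq:Q}
dQ^\lambda=\{(\beta+\lambda)Q^\lambda-\lambda V-f(V)\}dt-dA+dM .
\end{equation}

\begin{lem}\label{lem:Q}
Let $P\in\sD_\omega$. After enlarging $B$ if necessary, for every $\lambda\geq1$,
\[
\frac{(\lambda\epsilon-C(\lambda))_+}{\beta+\lambda}\leq Q^\lambda\leq V+B\,\omega(1/\lambda).
\]
The first inequality holds at all times and the second holds a.e.
\end{lem}

\begin{proof}
Since $Q^\lambda\in\sD$, \eqref{eq:Q} gives
\[
Q^\lambda_t\geq\E\left[\int_t^\infty e^{-(\beta+\lambda)(s-t)}\{\lambda V_s+f(V_s)\}ds\,\Big|\,\sG_t\right].
\]
The term in braces is non-negative, and by the definition of $F$ it is at least $\lambda\epsilon-C(\lambda)$.

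If we replace $B$ by $|B|+2S$ then \eqref{eq:modulus} holds for all $u>0$. Integrating against $\lambda e^{-\lambda u}du$ and using Jensen's inequality, we find $P-\lambda R_\lambda P\leq B\omega(1/\lambda)$ a.e. Hence
\[
Q^\lambda-V=P-\lambda R_\lambda P+\frac{\delta-\beta\epsilon}{\beta+\lambda}\leq(B+\delta)\,\omega(1/\lambda).\qedhere
\]
\end{proof}

The next lemma is the key estimate. It shows that reflection forces $V$ to spend time near zero.

\begin{lem}\label{lem:occupation}
Let $P\in\sD_\omega$ and let $B$ be as in Lemma~\ref{lem:Q}. For $b>0$ set $\rho=b\wedge\inf\{t:B_t>b\}$. If $\lambda\geq1\vee\beta$ and $w=b\,\omega(1/\lambda)$, then
\[
\E[A_\rho]\leq2w+\lambda\,\E\left[\int_0^\rho(4w-V_t)_+dt\right].
\]
\end{lem}

\begin{proof}
Write $Q=Q^\lambda$. Almost everywhere on $[0,\rho)$ we have $V\geq Q-w$. So if $0<t\leq\rho$ and $Q_{t-}>w$, then $V$ is essentially bounded away from zero on some interval $(s,t)$, and by \eqref{eq:flat} $dA$ does not charge $(s,t]$. Any union of intervals of the form $(s,t]$ is the union of countably many of them. Hence on $(0,\rho]$ the measure $dA$ is carried by $\{t:Q_{t-}\leq w\}$.

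Apply the Meyer--Tanaka formula \cite[Section IV.7]{Protter} to the concave function $q\mapsto q\wedge2w$. Using $Q\geq0$, \eqref{eq:Q}, $f\geq0$ and $\beta+\lambda\leq2\lambda$, we find for $t\leq\rho$
\begin{align*}
-2w\leq Q_t\wedge2w-Q_0\wedge2w&\leq\int_0^t1_{\{Q_{s-}\leq2w\}}dQ_s\\
&\leq\lambda\int_0^t(4w-V_s)_+ds-A_t+\int_0^t1_{\{Q_{s-}\leq2w\}}dM_s .
\end{align*}
Localise the last term, take expectations, and use monotone convergence.
\end{proof}

In the other direction, the following lemma produces payoffs for which there is reflection.

\begin{lem}\label{lem:obstruction}
Let $U$ and $v$ be bounded, non-negative, continuous adapted processes with $U_0>0$. Let $\zeta_t=\inf\{s\geq t:v_s=0\}$, and suppose that $U_t=\E[e^{-\beta(\zeta_t-t)}U_{\zeta_t}|\sG_t]$ for every $t$. Set
\[
\Phi(y)=\E\left[\int_0^\infty e^{-\beta t}(y-v_t)_+dt\right].
\]
If $\int_0^\infty\Phi(a\Delta(\lambda))d\lambda<\infty$ for some $a>0$, then for all large $N$ the solution for the payoff $P=N(U-v)+\epsilon-\delta/\beta$ has $A\not\equiv0$.
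\end{lem}

\begin{proof}
Let $\hat Y=Y+\delta/\beta$. By \eqref{eq:DM}, $e^{-\beta t}\hat Y_t$ is a non-negative supermartingale. The process $V=\hat Y-N(U-v)$ is right continuous, so it is non-negative at all times. Optional stopping at $\zeta_t$ gives $\hat Y\geq NU$, that is, $V\geq Nv$. If $A\equiv0$ then by \eqref{eq:layer}
\[
NU_0\leq\hat Y_0=\E\left[\int_0^\infty e^{-\beta t}f(V_t)dt\right]\leq N\int_0^\infty\Phi(\Delta(\lambda)/N)d\lambda .
\]
The last integral tends to zero as $N\uparrow\infty$ by dominated convergence, so this is impossible for large $N$.
\end{proof}

Since $\Delta$ is bounded and tends to zero, only small values of $y$ matter when we check the hypothesis on $\Phi$.

We will apply the lemma with a Cantor set $E_\omega$ adapted to a modulus $\omega$. Let $r_n=\omega^{-1}(2^{-n})$, so that $r_0=1$ and, by concavity, $r_{n+1}\leq r_n/2$. Start from $[0,1]$, and repeatedly replace each interval of length $r_n$ by its two closed end intervals of length $r_{n+1}$. Let $E_\omega$ be the limit set, and let $m_\omega$ be the atomless probability measure which gives mass $2^{-n}$ to each interval of stage $n$. An interval of length $u\in(r_{n+1},r_n]$ meets at most three of these. Therefore
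\begin{equation}\label{eq:cantor}
m_\omega([t,t+u])\leq6\,\omega(u),\qquad\mathrm{Leb}\{t:d(t,E_\omega)<r_n\}\leq3\cdot2^nr_n .
\end{equation}

\begin{thm}\label{thm:test}
Let $\epsilon<\infty$, let $\omega$ be a modulus, and let $\G$ be any filtration as in Section 2.

(a) The solution is unreflected for every $P\in\sD_\omega$ if and only if
\begin{equation}\label{eq:testa}
\int_0^\infty\omega^{-1}(a\Delta(\lambda))\,d\lambda=\infty\qquad\mbox{for every }a>0.
\end{equation}

(b) Let $C$ be lower semi-continuous. There is an optimal strategy for every $P\in\sD_\omega$ if and only if
\begin{equation}\label{eq:testb}
\limsup_{\lambda\uparrow\infty}\frac{\epsilon-C(\lambda)/\lambda}{\omega(1/\lambda)}=\infty .
\end{equation}
\end{thm}

\begin{proof}
(a) Suppose $P\in\sD_\omega$ and $A\not\equiv0$. In Lemma~\ref{lem:occupation} we have $\rho\uparrow\infty$ as $b\uparrow\infty$, so we can fix $b$ such that $k=\frac12\E[A_\rho]>0$. Given a small $y>0$, choose $\lambda$ so that $4b\,\omega(1/\lambda)=y$. The lemma gives
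\[
\E\left[\int_0^\rho(y-V_t)_+dt\right]\geq k\,\omega^{-1}\Big(\frac{y}{4b}\Big).
\]
By \eqref{eq:layer}, for some finite $\lambda_0$,
\[
\infty>\E\left[\int_0^\rho f(V_t)dt\right]=\int_0^\infty\E\left[\int_0^\rho(\Delta(\lambda)-V_t)_+dt\right]d\lambda\geq k\int_{\lambda_0}^\infty\omega^{-1}\Big(\frac{\Delta(\lambda)}{4b}\Big)d\lambda .
\]
Thus \eqref{eq:testa} fails.

Conversely, suppose that \eqref{eq:testa} fails. Consider the deterministic processes
\[
U_t=\int_t^\infty e^{-\beta(s-t)}m_\omega(ds),\qquad v_t=1\wedge\omega(d(t,E_\omega)).
\]
They are bounded. By \eqref{eq:cantor} and the subadditivity of $\omega$, their increments over intervals of length $u\leq1$ are at most a multiple of $\omega(u)$. So the payoffs in Lemma~\ref{lem:obstruction} belong to $\sD_\omega$. The hypothesis on $U$ holds because $m_\omega$ does not charge $[t,\zeta_t)$. For $2^{-n-1}<y\leq2^{-n}$, \eqref{eq:cantor} gives
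\[
\Phi(y)\leq y\,\mathrm{Leb}\{v<y\}\leq3r_n\leq3\,\omega^{-1}(2y).
\]
Lemma~\ref{lem:obstruction} now provides a payoff in $\sD_\omega$ with $A\not\equiv0$.

(b) Suppose \eqref{eq:testb} holds, so that in particular $\epsilon>0$. Apply Lemma~\ref{lem:Q} along a sequence of rates which realises the limit superior. Almost surely, for each $\lambda$ in the sequence and almost every $t$,
\[
V_t\geq\frac{\lambda}{\beta+\lambda}\Big(\epsilon-\frac{C(\lambda)}{\lambda}\Big)-B_t\,\omega(1/\lambda).
\]
Each path of $B$ is locally bounded, so $V$ is essentially bounded away from zero on bounded intervals. Hence $A\equiv0$ and $\Theta(Z)$ is locally essentially bounded. Corollary~\ref{cor:feedback} gives an optimal strategy.

Suppose \eqref{eq:testb} fails. Then there is $a>\epsilon$ such that $\epsilon-C(\lambda)/\lambda\leq a\,\omega(1/\lambda)$ for all $\lambda>0$. By concavity $\lambda\{\omega(1/\lambda)-\omega(t)\}\leq\omega'(t)$, where $\omega'>0$ is the right derivative. Hence
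\begin{equation}\label{eq:Fbound}
F(\epsilon-a\,\omega(t))\leq a\,\omega'(t),\qquad t>0 .
\end{equation}
Let $\bar Y_t=2a(1-\omega(t))_+$ and $P_t=\bar Y_t+\epsilon-a(\omega(t)\wedge1)$. Then $P\in\sD_\omega$. The quantity $\beta\bar Y-F(P-\bar Y)-d\bar Y/dt$ is at least $a\omega'$ on $(0,1)$, and equals $\delta$ on $(1,\infty)$. So $\bar Y$ is a supersolution whose increasing process is strictly positive at all positive times. Since $\tau>0$, Lemma~\ref{lem:gap} gives $J(\tau,\Lambda)<\bar Y_0$ for every strategy. On the other hand $V$ is right continuous, so $V_0\geq0$ and $H\geq P_0-\epsilon=\bar Y_0$. No strategy is optimal.
\end{proof}

\subsection{Exponential Brownian motion}

We return to the model of \cite{HZ}. For $0<\alpha\leq1$ let $\sC^\alpha$ be the set of locally $\alpha$-H\"older functions on $(0,\infty)$. For $1<\alpha<2$ let $\sC^\alpha$ be the set of functions with derivative in $\sC^{\alpha-1}$. All payoffs are of linear growth. For a given class of payoffs we consider two statements.
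\begin{itemize}
\item[(S)] For every $g$ in the class, \eqref{eq:HJB} has a solution of linear growth (which is then $H$).
\item[(O)] For every $g$ in the class and every initial price, there is an optimal strategy.
\end{itemize}

\begin{thm}\label{thm:table}
Consider the exponential Brownian model with $C$ lower semi-continuous. If $\epsilon=\infty$ then (S) and (O) hold for the class of all Borel payoffs. If $\epsilon<\infty$, necessary and sufficient conditions are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\mbox{Payoffs}&\mbox{(S)}&\mbox{(O)}\\ \hline
\mbox{convex}&\int_0^\infty\Delta\,d\lambda=\infty&\mbox{as for (S)}\\
\sC^\alpha,\ 1<\alpha<2&\int_0^\infty\Delta^{2/\alpha}d\lambda=\infty&\limsup_{\lambda\uparrow\infty}\lambda^{\alpha/2}\big(\epsilon-\frac{C(\lambda)}{\lambda}\big)=\infty\\
\mbox{non-negative, increasing}&\int_0^\infty\Delta^2d\lambda=\infty&\mbox{as for (S)}\\
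\sC^\alpha,\ 0<\alpha\leq1&\int_0^\infty\Delta^{1+1/\alpha}d\lambda=\infty&\mbox{as for (S)}\\
\mbox{continuous}&\mbox{never}&\mbox{never}
\end{array}
\]
If the condition for convex payoffs fails, every call $(x-K)_+$ is a counterexample. If the condition for increasing payoffs fails, $x\wedge N$ is a counterexample for all large $N$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:ebm} covers the case $\epsilon=\infty$, and shows that (O) implies (S) for each payoff. Let $\epsilon<\infty$. We write $c$ for constants which may change from line to line.

\emph{Sufficiency in the first two rows.} Take $\alpha=2$ in the convex case, and let $g'$ be the right derivative. There is a locally bounded function $b\geq0$ such that
\[
g(y)\geq g(x)+g'(x)(y-x)-b(x)|y-x|^\alpha\qquad\mbox{for all }x,y>0 .
\]
Hence $g(x)-e^{-\beta u}\E^x[g(X_u)]\leq B(x)u^{\alpha/2}$ for $u\leq1$, where $B$ is locally bounded and may be enlarged to be continuous. Apply Theorem~\ref{thm:test} with $\omega(u)=u^{\alpha/2}$. When $\alpha=2$, condition \eqref{eq:testb} says that $F(\epsilon)=\infty$, which by \eqref{eq:layer} is the same as $\int\Delta\,d\lambda=\infty$.

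\emph{Sufficiency in the next two rows.} Take $\alpha=1$ in the increasing case. The condition implies $\epsilon>0$, so by Corollary~\ref{cor:ebm} it is enough to show that $\sK$ is empty. Suppose $y\in\sK$. The function $H$ is locally Lipschitz, and if $g$ is increasing then $g(y+r)\geq g^*(y)$ for $r>0$. So in both cases there are $b,r_0>0$ such that
\[
\epsilon-g(y+r)+H(y+r)\leq br^\alpha,\qquad0<r<r_0 .
\]
Since $F(g-H)$ is locally integrable,
\[
\infty>\int_0^{r_0}f(br^\alpha)dr=\int_0^\infty\int_0^{r_0}(\Delta(\lambda)-br^\alpha)_+dr\,d\lambda .
\]
For large $\lambda$ the inner integral is a fixed positive multiple of $\Delta(\lambda)^{1+1/\alpha}$. This is a contradiction.

\emph{Necessity for convex payoffs.} If $\int\Delta\,d\lambda<\infty$ then $F(\epsilon)<\infty$. If $\nu=0$ then \eqref{eq:DM} gives $H\leq F(\epsilon)/\beta$. For a call this contradicts $H\geq g-\epsilon$.

\emph{Necessity for increasing payoffs.} Suppose $\int\Delta^2d\lambda<\infty$. By \eqref{eq:layer}, $\int_0^\epsilon f(v)dv=\frac12\int\Delta^2d\lambda<\infty$. After rescaling $X$, the payoff $x\wedge N$ becomes $g(x)=N(x\wedge1)$. Since $e^{-\beta t}g(X_t)$ is a non-negative supermartingale, $H\leq g$. So $v=\epsilon-g+H$ takes values in $[0,\epsilon]$.

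Suppose $\nu=0$. Away from $x=1$ we have $\sL g\leq\beta g$, and so $\sL v\geq-\beta\epsilon-f(v)$. Let $\xi$ be the natural scale of $X$, normalised so that $\xi(1)=0$ and $\xi'(1)=1$. Then
\[
v_{\xi\xi}\geq-c\,(\beta\epsilon+f(v))\qquad\mbox{for almost every }\xi\in(-\xi_0,\xi_0),
\]
where $c$ and $\xi_0$ do not depend on $N$. Because $H$ is $C^1$, $v_\xi(0+)-v_\xi(0-)=N$. Replacing $\xi$ by $-\xi$ if necessary, we may assume $v_\xi(0+)\geq N/2$. For as long as $v_\xi$ stays positive we can multiply the inequality by $v_\xi$ and integrate, to obtain
\[
v_\xi^2\geq\frac{N^2}{4}-2c\int_0^\epsilon(\beta\epsilon+f(y))dy .
\]
For large $N$ it follows that $v_\xi\geq N/4$ throughout $(0,\xi_0)$. This contradicts $0\leq v\leq\epsilon$ once $N\xi_0>4\epsilon$.

\emph{Necessity in the last two rows.} We use Lemma~\ref{lem:obstruction} with $U=u_1(X)$ and $v_t=v(X_t)$, where the function $v$ vanishes only at $x=1$. For $\sC^\alpha$ take $v(x)=1\wedge|\log x|^\alpha$. Then $u_1,v\in\sC^\alpha$ and $\Phi(y)\leq cy^{1+1/\alpha}$ for small $y$, so the lemma applies if $\int\Delta^{1+1/\alpha}d\lambda<\infty$.

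For continuous payoffs, let $h$ be the inverse of the increasing bijection $y\mapsto(f(y)+1/y)^{-2}$ of $(0,\infty)$, with $h(0)=0$. Take $v(x)=(1+\epsilon)\wedge h(|\log x|)$. Then $f(v(x))$ is at most $|\log x|^{-1/2}$ and vanishes off a compact subset of $(0,\infty)$. Hence
\[
\int_0^\infty\Phi(\Delta(\lambda))d\lambda=\E\left[\int_0^\infty e^{-\beta t}f(v(X_t))dt\right]<\infty .
\]

\emph{Necessity for (S) when $1<\alpha<2$.} Let $E$ and $m$ be the Cantor set and measure for the modulus $u^{\alpha-1}$, translated to $[1,2]$. Write $d=d(x,E)$, and put $u(x)=\int u_1(x/y)m(dy)$. The process $e^{-\beta t}u(X_t)$ is a bounded martingale until $X$ hits $E$. The derivative of $x\mapsto u_1(x/y)$ is locally Lipschitz apart from a bounded jump at $y$. So locally $|u'(x)-u'(x')|\leq c\{|x-x'|+m([x,x'])\}$, and $u\in\sC^\alpha$ by \eqref{eq:cantor}.

Define $q=0$ on $E$, $q(x)=(x-x_1)(x_2-x)/(x_2-x_1)$ on each gap $(x_1,x_2)$ of $E$, and $q=d/(1+d)$ outside $[1,2]$. Off $E$ we have $(d\wedge1)/2\leq q\leq d$, $|q'|\leq1$ and $|q''|\leq1/d$. Thus $v=q^\alpha$ locally satisfies $|v'|\leq cd^{\alpha-1}$ and $|v''|\leq cd^{\alpha-2}$. Using the second bound when $|x-x'|\leq d(x,E)/2$, and the first otherwise, we see that $v\in\sC^\alpha$.

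By \eqref{eq:cantor} the set $\{d<r\}$ has measure at most $cr^{2-\alpha}$ for $r\leq1$. So $\Phi(y)\leq cy\cdot y^{(2-\alpha)/\alpha}=cy^{2/\alpha}$ for small $y$. If $\int\Delta^{2/\alpha}d\lambda<\infty$, Lemma~\ref{lem:obstruction} applies to $u(X)$ and $v(X)$.

\emph{Necessity for (O) when $1<\alpha<2$.} Suppose the condition fails, and write $r=|\log x|$. By \eqref{eq:Fbound} with $\omega(t)=t^{\alpha/2}$ and $t=r^2$, there is $a>\epsilon$ such that $F(\epsilon-ar^\alpha)\leq ar^{\alpha-2}$. Let $\psi$ equal $r^\alpha$ where $r\leq1$ and be at least one elsewhere. Choose it to be $C^2$ away from $x=1$ and constant off a compact set. Then
\[
\sL\psi\geq\tfrac12\sigma^2\alpha(\alpha-1)r^{\alpha-2}1_{\{r<1\}}-c,\qquad F(\epsilon-a\psi)\leq ar^{\alpha-2}1_{\{r<1\}} .
\]
Let $b=2a/(\sigma^2\alpha(\alpha-1))$, $G=N-b\psi$ and $g=G+\epsilon-a\psi\in\sC^\alpha$. For large $N$ we have $\sL G-\beta G+F(g-G)\leq-1$. By the first paragraph of the proof of Theorem~\ref{thm:ebm}, $G(X)$ is a supersolution whose increasing process is at least $t$. When $X_0=1$, Lemma~\ref{lem:gap} gives $J(\tau,\Lambda)<G(1)=g(1)-\epsilon\leq H(1)$ for every strategy.
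\end{proof}

The condition for increasing payoffs can be written as $\int_0^\epsilon f(v)dv=\infty$. In this form it is the strong force condition from the theory of singular differential equations, where energy arguments like the one above are classical; see Lazer and Solimini~\cite{LS}.

\section{Further examples}

\subsection{Superlinear and concave costs}

Consider the exponential Brownian model with $g$ increasing and convex. The price is proportional to its initial value $x$, and the set of strategies does not depend on $x$. So $H$ is a supremum of increasing, convex functions. By Corollary~\ref{cor:ebm}, when $\epsilon=\infty$ the solution postulated in \cite[Theorems 1 and 2]{HZ} always exists for such payoffs.

In contrast, take $g(x)=x\wedge N$ and $C(\lambda)=\lambda^2$. Then $0\leq H\leq g$, and $H\not\equiv0$ because zero does not solve \eqref{eq:HJB}. So $H$ is not convex. The hypothesis of those theorems cannot be met, but Corollary~\ref{cor:ebm} still identifies the value and yields an optimal strategy.

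If $C$ is finite, increasing and concave, then $\Delta\equiv0$ and $F=-\delta$ on $(-\infty,\epsilon]$. For any continuous $P\in\sD$, the smallest supersolution is the Snell envelope for the classical problem with payoff $P-\epsilon$ and running cost $\delta$. For the call this is \cite[Theorem 3]{HZ}.

\subsection{A logarithmic singularity}

Let $C(\lambda)=\lambda-\log(1+\lambda)$. Then $F(z)=-z-\log(1-z)$ on $[0,1)$, a singularity of the kind met in \cite{CFL}. Here $\Delta(\lambda)=1/(1+\lambda)$, and by Fubini's theorem
\[
\int_0^\infty\omega^{-1}(a\Delta(\lambda))d\lambda=\int_0^\infty\Big(\frac{a}{\omega(u)}-1\Big)_+du .
\]
So there is no reflection throughout $\sD_\omega$ if and only if Osgood's condition $\int_0^1du/\omega(u)=\infty$ holds. If $\omega(u)$ is comparable to $u\log(1/u)$ near zero, then \eqref{eq:testa} holds and \eqref{eq:testb} fails. The two parts of Theorem~\ref{thm:test} therefore have different thresholds.

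\subsection{Payoffs which depend on several factors}

For $\alpha<1$ the exponent $1+1/\alpha$ in Theorem~\ref{thm:table} is smaller than the exponent $2/\alpha$ given by Theorem~\ref{thm:test}. This improvement is special to dimension one.

\begin{prop}
Let $X$ be Brownian motion in dimension at least two, let $0<\alpha<1$ and let $\epsilon<\infty$. The solution for $P=g(X)$ is unreflected for every bounded $\alpha$-H\"older $g$ and every starting point if and only if $\int_0^\infty\Delta^{2/\alpha}d\lambda=\infty$.
\end{prop}

\begin{proof}
Sufficiency is Theorem~\ref{thm:test}(a) with $\omega(u)=u^{\alpha/2}$.

For necessity we may ignore all but two coordinates. Place the Cantor set $E$ and measure $m$ for the modulus $u^\alpha$ on an axis of the plane. Let $u(x)=\int k(|x-y|)m(dy)$, where $k(r)=K_0(\sqrt{2\beta}\,r)$ is a multiple of the resolvent density. Since $|k'(r)|\leq1/r$, we have $|k(r)-k(r')|\leq\log(1+h/r)+\log(1+h/r')$ whenever $|r-r'|\leq h$. By \eqref{eq:cantor},
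\[
\int\log\Big(1+\frac{h}{|x-y|}\Big)m(dy)=\int_0^\infty\frac{h\,m\{y:|x-y|<r\}}{r(r+h)}dr\leq ch^\alpha .
\]
So $u$ is $\alpha$-H\"older. It tends to zero at infinity and solves $\frac12\nabla^2u=\beta u$ off $E$. Hence $e^{-\beta t}u(X_t)$ is a bounded martingale until $X$ hits $E$.

Let $v(x)=1\wedge d(x,E)^\alpha$. The set $E$ is covered by $r_n^{-\alpha}$ intervals of length $r_n$, so for $r\leq1$ its $r$-neighbourhood has area at most $cr^{2-\alpha}$. If $X$ starts off $E$, then $\Phi(y)\leq cy^{2/\alpha}$ for small $y$. Now apply Lemma~\ref{lem:obstruction} to $u(X)$ and $v(X)$.
\end{proof}

\section{Conclusion and discussion}

The superlinear and concave cases studied by Hobson and Zeng~\cite{HZ} are the two extremes of a single reflected equation. That equation has a unique solution, equal to the value, whatever the shape of the cost function.

The limiting average cost $\epsilon$ fixes the position of the barrier. Whether the barrier acts depends on how slowly the marginal cost approaches $\epsilon$, compared with how quickly the payoff can deteriorate. Superlinearity is exactly what is needed to handle every continuous payoff. For increasing payoffs the exact requirement is that $\Delta$ is not square integrable, and for convex payoffs it is that $\Delta$ is not integrable.

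The conditions in Theorems~\ref{thm:test} and~\ref{thm:table} concern classes of payoffs. When one of them fails, particular payoffs in the class, or particular initial prices, may still admit an optimal strategy. For a single payoff in the exponential Brownian model, Corollary~\ref{cor:ebm} gives an exact criterion, although that criterion involves the value function as well as the data.

\end{document}
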